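\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\I}{\mathcal I_s}
\newcommand{\Err}{\mathcal E_\ep}
\newcommand{\Res}{\mathcal R}
\renewcommand{\theta}{\vartheta}

\title[Crystal dislocations beyond collisions]{Crystal dislocations beyond collisions:\\ convergence for all times and sharp rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\footnotesize{\sc Abstract.} {\sf
We consider the evolutionary Peierls--Nabarro equation of any order $2s\in(0,2)$, with an external stress and finitely many dislocations of arbitrary orientations. We prove that, as the lattice scale $\ep$ vanishes, the solution converges for all times to a system of particles that annihilate when they collide. The initial datum need not be made of transition layers.

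The solution is in fact trapped between two exact solutions of the particle system, whose initial positions are shifted by $O(\ep^{\min\{2s,1\}})$. As a consequence, the $L^1$ error has the exact order $\ep^{2s}$, $\ep|\log\ep|$ or $\ep$, for $s<1/2$, $s=1/2$ or $s>1/2$, whenever the collisions are binary, and also for almost every initial configuration. For every configuration the error is at most a power of $\ep$. Triple collisions can destroy the optimal rate, and no exponent works for all numbers of dislocations.}}

\tableofcontents

\section{Introduction}

This paper concerns the passage from the Peierls--Nabarro model to discrete dislocation dynamics when dislocations of opposite orientations collide. Patrizi and Valdinoci \cite{PV15} justified this passage up to the first collision. Our aim is to justify it for all times and to determine its accuracy.

The problem is
\begin{equation}\label{eq}
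\ep\,(v_\ep)_t=\I v_\ep-\ep^{-2s}W'(v_\ep)+\sigma(t,x)\ \text{ in }(0,\infty)\times\R,\qquad v_\ep(0,\cdot)=v_\ep^0,
\end{equation}
where $s\in(0,1)$, $v^0_\ep$ is bounded and uniformly continuous, and
$$\I\varphi(x):=PV\int_\R\frac{\varphi(x+y)-\varphi(x)}{|y|^{1+2s}}\,dy .$$
As in \cite{PV15}, the potential $W\in C^{3,\alpha_0}(\R)$ is $1$-periodic, vanishes on $\Z$, is positive elsewhere, and $\beta:=W''(0)>0$. We let $a_-<0<a_+$ be the zeros of $W'$ next to $0$. On the stress we assume that
\begin{equation}\label{sigma}
\begin{gathered}
\sigma\text{ is bounded and Lipschitz in }[0,\infty)\times\R,\\
\text{and, if }s=\tfrac12,\ \ \sigma_x\text{ is bounded in }C^{\alpha_0}(\R)\text{ uniformly in }t.
\end{gathered}
\end{equation}
We denote by $M$ a bound for these norms.

Let $u$ be the layer solution:
$$\I u=W'(u),\quad u'>0,\quad u(-\infty)=0,\quad u(0)=\tfrac12,\quad u(+\infty)=1,$$
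and let $\gamma:=(\int_\R(u')^2)^{-1}$. Fix $N\ge1$ points $x_1^0<\dots<x_N^0$ and orientations $\zeta_i\in\{\pm1\}$, of which $K$ are negative. The initial datum used in \cite{PV15} is
\begin{equation}\label{prepared}
v_\ep^0(x)=\frac{\ep^{2s}}\beta\sigma(0,x)+\sum_{i=1}^Nu\Big(\zeta_i\frac{x-x_i^0}\ep\Big)-K,
\end{equation}
and the limit system is
\begin{equation}\label{ode}
\dot x_i=\gamma\Big(\sum_{j\ne i}\zeta_i\zeta_j\Gamma(x_i-x_j)-\zeta_i\sigma(t,x_i)\Big),\qquad \Gamma(x):=\frac{x}{2s|x|^{1+2s}}.
\end{equation}
At a collision, pairs of opposite orientation are removed. At most one particle survives at each collision point, and the solution is global (Lemma~\ref{exist}). We identify a solution with the step function $\sum_i\zeta_iH(x-x_i(t))$, where $H$ is the Heaviside function and the sum runs over the surviving particles. The values of step functions at their jumps are disregarded.

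Let $\theta_0:=\min\{1,\min_i(x^0_{i+1}-x_i^0)\}$. For $|h|<\theta_0/2$, we call $V^h(t,x)$ the solution that starts from the points $x_i^0-\zeta_ih$. It is nondecreasing in $h$, and $v_0:=V^0$ is the expected limit of $v_\ep$. Finally, we set
$$\omega:=\min\{2s,1\}.$$
Our main result is the following.

\begin{thm}\label{main}
Let $T>0$ and $0<b<b'<a_+$. There exist $C,\ep_0>0$, depending only on $s,W,\alpha_0,N,M,\theta_0,T,b,b'$, such that for $\ep\le\ep_0$ and $|h|\le\theta_0/4$,
$$v^0_\ep\le V^h(0,\cdot)+b\ \text{ in }\R\quad\Longrightarrow\quad v_\ep\le V^{h+C\ep^\omega}+b'\ \text{ in }[0,T]\times\R .$$
Likewise, if $a_-<b'<b<0$, then $v^0_\ep\ge V^h(0,\cdot)+b$ implies $v_\ep\ge V^{h-C\ep^\omega}+b'$.
\end{thm}

Nothing is assumed about the collisions, and the constants do not depend on them. For $s\ge1/2$ the loss $\ep^\omega$ is the width of a single layer. For $s<1/2$ it cannot be reduced, even when $N=1$ (Remark~\ref{sharp}).

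To state the consequences, we consider data such that
\begin{equation}\label{data}
V^{-h}(0,\cdot)+b_-\le v_\ep^0\le V^{h}(0,\cdot)+b_+,\qquad a_-<b_-<0<b_+<a_+ .
\end{equation}
We write $(v_0)^*$ and $(v_0)_*$ for the upper and lower semicontinuous envelopes of $v_0$ in $(t,x)$.

\begin{thm}\label{conv}
Suppose that for every small $h>0$ there are $b_\pm$ such that \eqref{data} holds for all small $\ep$. Then, for every $t>0$ and $x\in\R$,
$$\limsup_{\substack{(t',x')\to(t,x)\\ \ep\to0^+}}v_\ep(t',x')=(v_0)^*(t,x),\qquad
\liminf_{\substack{(t',x')\to(t,x)\\ \ep\to0^+}}v_\ep(t',x')=(v_0)_*(t,x).$$
If $|b_\pm|$ can be taken arbitrarily small, as for \eqref{prepared}, this also holds at $t=0$.
\end{thm}

For instance, suppose that $W$ has a single critical point $a$ in $(0,1)$. Up to an integer constant, Theorem~\ref{conv} applies to any fixed datum that meets $a+\Z$ only at finitely many crossings and stays away from $a+\Z$ at infinity.

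Let us compare this with earlier work. For equally oriented dislocations there are no collisions, and the limit was found in \cite{GM,DPV,DFV}. Theorem~1.1 of \cite{PV15} treats arbitrary orientations, for the datum \eqref{prepared} and before the first collision. The relaxation that follows a collision is studied in \cite{PV16} for two and three particles, and further in \cite{PV17}. The closest result is due to van Meurs and Patrizi \cite{vMP}. They prove convergence for all times and all $N$ when $s=1/2$, $\sigma\equiv0$ and the datum is uniformly close to a sum of layers; they allow $W\in C^{2,\alpha_0}$. The extension to other values of $s$ is proposed in \cite{vMP} and in \cite{vM}, and Theorem~\ref{conv} provides it.

To our knowledge no rate of convergence was known, even before the first collision. For $T>0$ and $R>|x^0_1|$, let
$$\Err:=\int_0^T\!\!\int_{-R}^R|v_\ep-v_0|\,dx\,dt,\qquad
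\varrho_\ep:=\begin{cases}\ep^{2s}&\text{if }s<1/2,\\ \ep|\log\ep|&\text{if }s=1/2,\\ \ep&\text{if }s>1/2.\end{cases}$$
A collision is \emph{binary} if exactly two particles meet at its point.

\begin{thm}\label{rate}
Assume \eqref{data} with fixed $b_\pm$ and $h=O(\ep^\omega)$, as is the case for \eqref{prepared}. The following hold for small $\ep$, with positive constants independent of $\ep$.
\begin{itemize}
\item[(i)] For every configuration, $c\varrho_\ep\le\Err\le C\ep^{\alpha}$, where $\alpha>0$ depends only on $N$ and $s$.
\item[(ii)] If all the collisions of $v_0$ in $[0,T]$ are binary, then $\Err\le C\varrho_\ep$.
\item[(iii)] Given $\sigma$ and the orientations, $\Err\le C\varrho_\ep$ for almost every $(x_1^0,\dots,x_N^0)$.
\end{itemize}
\end{thm}

One would like to have $\Err\le C\varrho_\ep$ for every configuration. This is false, and the exponent in (i) has to depend on $N$.

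\begin{thm}\label{counter}
Let
$$\mu:=\frac{1-4^{-s}}{1-4^{-s}+6s}\in(0,1),$$
so that $\mu=1/7$ for $s=1/2$. For every $k\ge1$ there are $N=2k+1$ dislocations and a stress satisfying \eqref{sigma} such that, for the datum \eqref{prepared}, $T=k+1$, $R=1$ and small $\ep$,
$$\Err\ge c\,\ep^{\omega\mu^k}.$$
If $s\le1/2$, the stress can be taken smooth in $x$ with bounded derivatives.
\end{thm}

Two points remain open. We do not determine the best $\alpha$ in Theorem~\ref{rate}(i). Also, for $s>1/2$ the stress in Theorem~\ref{counter} is only Lipschitz, so in this range the example lies outside the smaller class of stresses used in \cite{PV15}.

Several of our tools come from the literature. The ansatz with a corrector is due to Gonz\'alez and Monneau \cite{GM}, and the exponentially decaying term in the barriers goes back to Fife and McLeod \cite{FM}. Restarting the barriers after each annihilation is the scheme of \cite{PV16,vMP}. Comparison principles for the step functions appear in \cite{FIM,vMPP}. For time-independent stresses, the well-posedness of \eqref{ode} with annihilation is proved in \cite{vMPP,vM}, and the H\"older continuity of the trajectories in \cite{dJvM}. We reprove these facts because we need uniform constants. For the local Allen--Cahn equation, a sharp estimate in the spirit of Theorem~\ref{main} is in \cite{AHM}. The new ingredients are a barrier whose error near each layer depends only on the distance to the nearest other layer, and a gain in the comparison principle that absorbs this error down to the lattice scale.

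Section~\ref{prelim} collects preliminary facts and explains the exponent $\omega$. Sections~\ref{Nlayers} and~\ref{23layers} deal with the particle system. The four theorems are proved in Section~\ref{proofs}.

\section{Preliminary observations}\label{prelim}

\subsection{Toolbox}
Throughout, we use the notation
$$p:=2s+\omega=\min\{4s,1+2s\},\qquad \Lambda:=\|W''\|_\infty,\qquad\langle x\rangle:=(1+x^2)^{1/2}.$$
We fix a smooth even function $\chi$ supported in $(-\frac14,\frac14)$, with $0\le\chi\le1$ and $\chi=1$ in $[-\frac18,\frac18]$.

Problem \eqref{eq} has a unique viscosity solution that is bounded on bounded time intervals, and bounded sub- and supersolutions satisfy the comparison principle \cite{JK}. The solution is given by Duhamel's formula, so it is also a distributional solution. Some of our barriers are only Lipschitz in $t$. For them it suffices to check the differential inequality for almost every $t$, as one sees by integrating in time.

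By \cite{CS,PSV}, the layer $u$ exists, is unique, has bounded derivatives up to order two, and satisfies
\begin{equation}\label{udecay}
0<u'(x)\le C\langle x\rangle^{-1-2s},\qquad |u(x)-H(x)|\le C\langle x\rangle^{-2s}.
\end{equation}
Versions of Lemmas~\ref{tail} and~\ref{corr} below are in \cite{GM,DPV,DFV}. We include proofs that give the exponents we need for every $s$.

\begin{lem}\label{weight}
Let $0<a\le1+2s$. Then $|\I\langle\cdot\rangle^{-a}|\le C\langle\cdot\rangle^{-a}$. Moreover, let $V$ be continuous with $V(\pm\infty)=\beta$. If $g(\pm\infty)=0$ and $|-\I g+Vg|\le C\langle x\rangle^{-a}$ in the classical sense, then $|g|\le C'\langle x\rangle^{-a}$.
\end{lem}

\begin{proof}
For large $|x|$, Taylor's formula near $x$ and a direct bound elsewhere give
$$|\I\langle\cdot\rangle^{-a}(x)|\le C|x|^{-a-2s}+C|x|^{-1-2s}\int_0^{|x|}\langle y\rangle^{-a}dy\le C|x|^{-a}.$$
By scaling, $\varphi:=\langle x/R\rangle^{-a}$ satisfies $-\I\varphi+V\varphi\ge\beta\varphi/4$ wherever $V\ge\beta/2$, if $R$ is large. This is the case outside a compact set. For large $C'$, the functions $C'\varphi\pm g$ are positive on that set and cannot have a negative minimum outside it.
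\end{proof}

\begin{lem}\label{tail}
For $|x|\ge1$ we have $|u(x)-H(x)+\Gamma(x)/\beta|\le C|x|^{-p}$.
\end{lem}

\begin{proof}
Let $u_0$ be smooth and equal to $H-\Gamma/\beta$ for $|x|\ge1$. Note that $\I H=-\Gamma$ away from $0$. In the integral defining $\I(u_0-H)(x)$, for large $|x|$, the points $|y|\le1$ contribute $O(|x|^{-1-2s})$, and the points $|y|\ge|x|/2$ contribute $O(|x|^{-4s})$. Since $\Gamma$ is odd, the remaining points contribute
$$O\Big(|x|^{-4s}+|x|^{-2-2s}\int_1^{|x|}y^{1-2s}dy\Big)=O(|x|^{-4s}).$$
Also $\I u=W'(u)=\beta(u-H)+O(|x|^{-4s})$. Hence $(\beta-\I)(u-u_0)=O(\langle x\rangle^{-p})$, and Lemma~\ref{weight} applies.
\end{proof}

\begin{lem}\label{corr}
There is a classical solution of
\begin{equation}\label{psi}
-\I\psi+W''(u)\psi=-\gamma u'-\frac{W''(u)-\beta}\beta
\end{equation}
with $|\psi|\le C\langle x\rangle^{-2s}$ and $|\psi'|\le C$.
\end{lem}

\begin{proof}
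Call $g$ the right-hand side. It is Lipschitz, $g=O(\langle x\rangle^{-2s})$, and $\int gu'=0$. The operator $G:=(\beta-\I)^{-1}$ is the convolution with an even integrable kernel. Thus $\mathcal K\varphi:=G((W''(u)-\beta)\varphi)$ is compact on $C_b(\R)$, and its values vanish at infinity. We have to solve $\psi+\mathcal K\psi=Gg$. By the regularity theory in \cite{S}, solutions of this equation, or of the homogeneous one, belong to $C^a(\R)$ for every $a<1+2s$.

The kernel of $1+\mathcal K$ contains $u'$. Let $\varphi$ be in the kernel, and let $c$ be the least number such that $cu'\ge\varphi$ on a compact interval outside which $W''(u)>0$. By the maximum principle, $cu'-\varphi\ge0$ in $\R$. At a zero of this function its image under $\I$ vanishes, so $\varphi=cu'$. Therefore the range of $1+\mathcal K$ has codimension one.

Since $G((\beta-W''(u))u')=u'$, the nonzero functional $\varphi\mapsto\int\varphi\,(\beta-W''(u))u'$ vanishes on the range. Its value at $Gg$ is $\int gu'=0$. So $\psi$ exists and vanishes at infinity, and Lemma~\ref{weight} gives its decay.
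\end{proof}

\subsection{Heuristics of the dynamics}
Measure lengths in units of $\ep$. A layer whose nearest neighbor is at distance $\theta$ feels a force of order $\theta^{-2s}$. A superposition of corrected layers reproduces this force with an error of order $\theta^{-p}$. Near a collision this error is much larger than any small additional stress that we could afford.

Now compare the layers with a solution of \eqref{ode} that lies above them with a horizontal margin $r$. If the neighbor has the opposite orientation, the margin increases the force in the comparison by about $\min\{r,\theta\}\theta^{-1-2s}$. For a large constant $L$ and $r=L\ep^{\omega-1}$, this gain exceeds the error in the whole range $L\le\theta\le1/\ep$. At the distance $L$, two opposite layers annihilate in a bounded time, which costs a bounded displacement. In the original units the margin is $L\ep^\omega$. These considerations only serve as motivation.

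\section{$N$ transition layers: comparison, collisions and stability}\label{Nlayers}

A \emph{configuration} is an integer-valued step function $X$ with finitely many jumps $\zeta_i=\pm1$, located at its \emph{particles} $x_i$. The \emph{level} of a particle is the larger of the two adjacent values of $X$. Consecutive particles with orientations $(+,-)$ bound a \emph{bump}, and those with orientations $(-,+)$ bound a \emph{valley}. We define the force and the outward speed by
$$f_i(X):=\sigma(t,x_i)-\sum_{j\ne i}\zeta_j\Gamma(x_i-x_j),\qquad n_i:=-\zeta_i\dot x_i .$$
Then \eqref{ode} reads $n_i=\gamma f_i$. We also set
$$[X]_a(x):=\sup_{|y-x|<a}X(y),\qquad D(X,Y):=\inf\{|x-y|:X(x)>Y(y)\},$$
and $\Delta(X):=D(X-1,X)$, with $\inf\emptyset=\infty$.

Thus $D(X,Y)\ge a>0$ means that $[X]_a\le Y$, and $\Delta(X)$ is the least distance between consecutive particles of equal orientation. The dilation $[X]_a$ is a configuration with no more particles than $X$. Its bumps have width at least $2a$, and
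$$\Delta([X]_a)\ge\Delta(X),\qquad D([X]_a,Y)\ge D(X,Y)-a .$$
Removing the two ends of a bump or of a valley does not decrease $\Delta$.

In a \emph{motion} $X(t)$, the particles follow disjoint $C^1$ paths, except at finitely many collision times. At such a time the positions have left limits, and $X$ is the limit step function.

\begin{lem}\label{comp}
Let $X(t)$ be a motion with $n_i=\gamma f_i+e_i$, and let $Y(t)$ be a motion with $n_j\ge\gamma f_j$. Let $M$ bound the Lipschitz constant of the stress in $x$. As long as $D:=D(X,Y)$ is positive and finite, it is locally Lipschitz between collisions and has no downward jumps. For almost every $t$ there is a particle $x_i$ of $X$ such that
\begin{equation}\label{Ddot}
\dot D\ge-\gamma MD+\gamma G_i-e_i,\qquad G_i\ge0 .
\end{equation}
Suppose in addition that $D\ge r$, that all the valleys of $X$ have width at least $r$, and that $X$ has a particle of orientation $-\zeta_i$ at distance $\theta$ from $x_i$. Then
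\begin{equation}\label{gain}
G_i\ge\min\{r,\theta\}\,(2\theta)^{-1-2s}.
\end{equation}
\end{lem}

\begin{proof}
We have $D=\min_k\operatorname{dist}(\{X\ge k\},\{Y<k\})$. So, if $X\le Y$, then $D$ is the least distance between a particle of $X$ and a particle of $Y$ of the same level. Between collisions, the order $X\le Y$ persists while this distance is positive. At a collision time $t_c$, an inequality $X(t_c,x)>Y(t_c,y)$ also holds slightly earlier. Hence $D(t_c)\ge\limsup_{t\uparrow t_c}D(t)$.

A minimizing pair $x_i,y_j$ has a common orientation, and $y_j=x_i-\zeta_iD$. Thus $\dot D=n_j-n_i$ at almost every time. Moreover
$$f_j(Y)-f_i(X)=\sigma(t,y_j)-\sigma(t,x_i)+G_i,\qquad G_i:=\int_\R\frac{Y(y_j+\eta)-X(x_i+\eta)}{|\eta|^{1+2s}}\,d\eta .$$
The integrand vanishes near $0$, and it is nonnegative by the definition of $D$. This gives \eqref{Ddot}.

To prove \eqref{gain}, we may assume by reflection that $\zeta_i=1$. Let $x_l$ be the negative particle, and $k$ its level. By the assumption on the valleys, $X\le k-1$ in $(x_l,x_l+r)$. If $x_i+\eta$ lies in this interval, then $|y_j+\eta-x_l|<D$, and so $Y(y_j+\eta)\ge k$. The numerator is therefore at least $1$ on an interval of length $\min\{r,\theta\}$ on which $|\eta|\le2\theta$.
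\end{proof}

In particular, for solutions $X,Y$ of \eqref{ode},
\begin{equation}\label{order}
D(X(t),Y(t))\ge e^{-\gamma Mt}D(X(0),Y(0)),\qquad \Delta(X(t))\ge e^{-\gamma Mt}\Delta(X(0)).
\end{equation}
The first inequality shows that $V^h$ is monotone in $h$.

\begin{lem}\label{exist}
Every configuration with at most $N$ particles generates a unique global solution of \eqref{ode} with annihilation. There are $C_0=C_0(N,s)$ and $\theta_*>0$ with the following property: if two particles are at distance $\theta\le\theta_*$ at a time $t\le T$, then a collision occurs within a time $C_0\theta^{1+2s}/\gamma$. Moreover, if $t_c\le\infty$ is the first collision time after $t\le T$, then
\begin{equation}\label{speed}
|\dot x_i(t)|\le C\big(1+(t_c-t)^{-2s/(1+2s)}\big).
\end{equation}
Here $\theta_*$ and $C$ depend only on $N,s,\gamma,M,T$ and a lower bound for $\Delta(X(0))$.
\end{lem}

\begin{proof}
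We first recall a computation from \cite{PV15,dJvM}. In a group of consecutive particles with alternating orientations and diameter $d$, the internal forces contribute at most $-\gamma d^{-2s}$ to $\dot d$. Indeed, let $a_1<a_2<\dots$ be the distances from one end to the other particles of the group. That end moves inward with speed $\frac\gamma{2s}(a_1^{-2s}-a_2^{-2s}+\cdots)$. If the number of terms is odd, this speed is at least $\frac\gamma{2s}d^{-2s}$. If it is even, the speed is at least $\gamma d^{-1-2s}\sum_l(a_{2l}-a_{2l-1})$, and the sums for the two ends add up to $d$.

Choose $Q>2$ with $N(Q-1)^{-2s}\le s/4$. On a maximal interval of existence of \eqref{ode}, consider
$$\Theta:=\min_{i<j}\frac{x_j-x_i}{Q^{j-i}} .$$
Let $(i,j)$ be a minimizing pair, and $d:=x_j-x_i\le Q^N\Theta$. By minimality, all the other particles are at distance at least $(Q-1)d$ from $[x_i,x_j]$. If $\Theta$ is small and $t\le T+1$, then \eqref{order} shows that $x_i,\dots,x_j$ alternate. Hence
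$$\dot d\le-\gamma d^{-2s}+\frac{\gamma N}s\big((Q-1)d\big)^{-2s}+2\gamma M\le-\frac\gamma2d^{-2s}.$$
So, once $\Theta$ is small, $\Theta^{1+2s}$ decreases at a rate at least $\gamma/C_0$, where $C_0:=2Q^{N(1+2s)}$. Since $\Theta\le\theta$, the interval of existence ends within the stated time.

If $t_c$ is the end of that interval, it follows that the least gap satisfies
\begin{equation}\label{gap}
\theta_{\min}(t)\ge\min\big\{\theta_*,(\gamma(t_c-t)/C_0)^{1/(1+2s)}\big\}.
\end{equation}
This gives \eqref{speed}, so the positions converge as $t\uparrow t_c$. By \eqref{order}, particles with the same limit alternate. The limit is therefore a configuration with fewer particles, from which we restart.
\end{proof}

By \eqref{speed}, the trajectories in $[0,T]$ have bounded length, and
\begin{equation}\label{holder}
\text{in a time $\delta$ each particle moves by at most $C\delta^{1/(1+2s)}$.}
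\end{equation}
The particles keep their order. Hence every value $X(t+\delta,x)$ is taken by $X(t,\cdot)$ within distance $C\delta^{1/(1+2s)}$ of $x$.

\begin{lem}\label{stab}
There is $\alpha_1=\alpha_1(N,s)\in(0,1)$ with the following property. Let $X$ be a solution, and let $\tilde X$ be a solution whose initial positions differ from those of $X$ by at most $h$. If $h$ is small, then in $[0,T]$:
\begin{itemize}
\item[(a)] outside intervals of length $Ch^{\alpha_1}$ around the collision times of $X$, the particles of $X$ and $\tilde X$ correspond one to one, with equal orientations and at distance at most $Ch^{\alpha_1}$;
\item[(b)] every value $\tilde X(t,x)$ is taken by $X$ within distance $Ch^{\alpha_1}$ of $(t,x)$.
\end{itemize}
In particular, $\|\tilde X-X\|_{L^1((0,T)\times\R)}\le Ch^{\alpha_1}$. The constant $C$ may depend on $X$.
\end{lem}

\begin{proof}
Let $t_c$ be the first collision time of $X$. If $t_c>T$, we use the ordinary Lipschitz dependence. Otherwise, by \eqref{gap}, the vector field in \eqref{ode} has Lipschitz constant at most $C_1/(t_c-t)+C$ within distance $\theta_{\min}/4$ of the positions of $X(t)$, where $C_1=C_1(N,s)$. Put $\delta:=h^{1/(1+C_1)}$ and $d:=\delta^{1/(1+2s)}$. By Gronwall's lemma, up to time $t_c-\delta$ the positions differ by at most $Ch\delta^{-C_1}=C\delta$, which is indeed much smaller than $\theta_{\min}$.

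At time $t_c-\delta$, each particle of $\tilde X$ is within $Cd$ of the position of its partner at time $t_c$. Suppose that two particles of $\tilde X$ are within $Cd$ of the same such position. By Lemma~\ref{exist} and \eqref{holder}, a collision then occurs within a time $C'\delta$, during which all particles move by at most $C''d$. We repeat this at most $N$ times.

Thus, at a time $t_c+C\delta$, at most one particle of $\tilde X$ is left near each position. The sum of the orientations near each position is conserved. So the particles of $X$ and $\tilde X$ correspond again, at distance at most $Cd$. Induction over the collision times gives (a), with $\alpha_1:=((1+C_1)(1+2s))^{-N}$. Statement (b) follows from (a) and the observation after \eqref{holder}.
\end{proof}

\section{Two and three colliding layers}\label{23layers}

\begin{lem}\label{binary}
In Lemma~\ref{stab}, suppose that all the collisions of $X$ in $[0,T]$ are binary. Then $\|\tilde X-X\|_{L^1((0,T)\times\R)}\le Ch$.
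\end{lem}

\begin{proof}
Away from collisions the flow is Lipschitz. So it suffices to cross a short fixed interval $[t_c-\delta,t_c+\delta]$ around a collision time, starting with a discrepancy $O(h)$. By \eqref{holder}, in this interval the pairs that collide in $X$ stay far from all other particles, in both solutions.

Describe such a pair by its midpoint $z$ and by $\varphi:=\theta^{1+2s}$, where $\theta:=x_{i+1}-x_i$. Let $F$ be the force due to the stress and to the other particles. Then
\begin{align*}
\dot\varphi&=(1+2s)\gamma\Big(-\frac1s+\zeta_i\theta^{2s}\big(F(x_i)+F(x_{i+1})\big)\Big),\\
\dot z&=\frac{\gamma\zeta_i}2\big(F(x_{i+1})-F(x_i)\big).
\end{align*}
We continue these equations for $\varphi<0$ by setting $\theta:=\varphi_+^{1/(1+2s)}$. A pair with $\theta=0$ exerts no force, so this describes the dynamics with annihilation.

The right-hand sides of the full system are Lipschitz functions of the midpoints, of the remaining positions, and of the powers $\varphi_+^a$ with $a=\frac1{1+2s}$ and $a=\frac{2s}{1+2s}$. For small $\delta$ we have $|\varphi(t)|\ge c|t-t_c|$ along $X$. Hence
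$$|\varphi_+^a-\tilde\varphi_+^a|\le|\varphi|^{a-1}|\varphi-\tilde\varphi|\le C|t-t_c|^{a-1}|\varphi-\tilde\varphi|.$$
The coefficient is integrable in time. By Gronwall's lemma the new variables differ by $O(h)$ throughout the interval, and then $\int|\theta-\tilde\theta|\,dt\le Ch$.
\end{proof}

Let $\sigma\equiv0$. Three particles with orientations $(+,-,+)$ that start from $(-\theta,0,\theta)$ collide simultaneously at the origin \cite{PV15}. The survivor then rests there. We now measure the instability of this solution.

\begin{lem}\label{triple}
Let $\sigma\equiv0$, fix $\theta>0$, and start from $(-\theta-h,h,\theta-h)$ with orientations $(+,-,+)$ and small $h>0$. Then the last two particles annihilate, and the first one comes to rest in $[-Ch^\mu,-ch^\mu]$.
\end{lem}

\begin{proof}
Let $\theta_1,\theta_2$ be the gaps, and put $d:=\theta_1+\theta_2$, $e:=\theta_1-\theta_2$ and $y:=e/d$. By \eqref{ode},
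$$\dot e=\frac{3\gamma}{2s}\big(\theta_2^{-2s}-\theta_1^{-2s}\big),\qquad
\dot d=-\frac\gamma{2s}\big(\theta_1^{-2s}+\theta_2^{-2s}-2d^{-2s}\big)\le-\gamma d^{-2s}.$$
So $e$ increases from $4h$, and $y$ increases from $2h/\theta$ to $1$ in finite time. Dividing the two equations, we find that the derivative of $\log y$ with respect to $\log d$ is $-1-\nu(y)$, where
$$\nu(y):=\frac3y\cdot\frac{(1-y)^{-2s}-(1+y)^{-2s}}{(1-y)^{-2s}+(1+y)^{-2s}-2^{1-2s}} .$$
The function $\nu$ is positive on $(0,1)$, and $1/(1+\nu(y))=\mu+O(y)$. The final value $d_*$ of $d$ therefore satisfies
$$\log\frac{2\theta}{d_*}=\int_{2h/\theta}^1\frac{dy}{y(1+\nu(y))}=\mu\log\frac1h+O(1).$$
Up to the collision, the sum of the positions is constant and equal to $-h$. So the survivor is at $-(h+2d_*)/3$.
\end{proof}

\section{Proof of Theorems \ref{main}--\ref{counter}}\label{proofs}

\subsection{Proof of Theorem~\ref{main}}
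Replacing $v_\ep$, $W(v)$ and $\sigma$ by $-v_\ep$, $W(-v)$ and $-\sigma$ exchanges the two statements. We prove the first one. Set
$$w(t,x):=v_\ep(\ep^{1+2s}t,\ep x),\qquad S(t,x):=\ep^{2s}\sigma(\ep^{1+2s}t,\ep x).$$
Then $\Res[w]=0$, where
$$\Res[g]:=g_t-\I g+W'(g)-S.$$
The same scaling turns \eqref{ode} into the system with stress $S$. In this subsection and in Subsection~\ref{barrierproof}, the forces $f_i$ are computed with $S$, whose Lipschitz constant in $x$ is at most $M\ep^{1+2s}$.

Fix $b<b_1<b_2<b'$. The function $(v,y)\mapsto\int_0^1W''(v+\eta y)\,d\eta$ is continuous, and it is positive for $v=0$ and $0\le y\le b'$. So there are $\kappa,\eta_0>0$ such that
\begin{equation}\label{FMc}
W'(v+y)-W'(v)\ge3\kappa y\qquad\text{if }\operatorname{dist}(v,\Z)\le2\eta_0\text{ and }0\le y\le b'.
\end{equation}
Choose $R_0$ such that $|u-H|\le\eta_0$ outside $(-R_0,R_0)$, and let $c_u:=\min_{[-R_0,R_0]}u'$.

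The first step controls $w$ while the layers are separated. Its proof is postponed to Subsection~\ref{barrierproof}.

\begin{prop}\label{barrier}
There are $B,L_0\ge1$ such that the following holds for $L\ge L_0$ and small $\ep$. Let $Z(t)$, $t_0\le t\le t_1$, be a motion of at most $N$ particles $z_i$ at mutual distances at least $L$, with
\begin{equation}\label{pert}
n_i=\gamma f_i+B(\theta_i^{-p}+q),
\end{equation}
where
$$\theta_i:=\min\Big\{\frac1\ep,\ \min_{j\ne i}|z_i-z_j|\Big\},\qquad q:=b_1e^{-\kappa(t-t_0)}.$$
Let $Z_0$ be a configuration with $w(t_0,\cdot)\le Z_0+b$ and $[Z_0]_L\le Z(t_0)$. Then $w(t,\cdot)\le[Z(t)]_L+b_2$ for $t_0\le t\le t_1$.
\end{prop}

The second step removes a bump of bounded width, whatever the positions of the other particles.

\begin{lem}\label{relax}
Given $L$, there are $\tau,R_1>0$ such that the following holds for small $\ep$ and every configuration $Z$ with at most $N$ particles.
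\begin{itemize}
\item[(i)] If $w(t_1,\cdot)\le Z+b_2$, then $w(t,\cdot)\le[Z]_{R_1}+b'$ for $t_1\le t\le t_1+\tau$.
\item[(ii)] If $w(t_1,\cdot)\le Z+\mathbf 1_J+b_2$ for an interval $J$ of length at most $3L$, then $w(t_1+\tau,\cdot)\le[Z]_{R_1}+b$.
\end{itemize}
\end{lem}

\begin{proof}
We may take $t_1=0$ and $J$ centered at $0$. We first build a supersolution of the equation without stress, of the form
$$g(t,x):=u(c(t)-|x|)+\bar q(t),\qquad \bar q(t):=b'e^{-\kappa t},\qquad \dot c=B_0\bar q-\nu,$$
where $B_0:=(\Lambda+\kappa)/c_u$ and $\nu>0$. Take $c(0)>0$ so large that $g(0,\cdot)\ge\mathbf 1_J+b_2$. Then fix $c_*\ge c(0)+B_0b'/\kappa$ with $u(-c_*)\le b/4$. For $x\ne0$,
$$\I[u(c-|\cdot|)](x)=W'(u(c-|x|))-\int_0^\infty\frac{u(c+y)-u(c-y)}{(|x|+y)^{1+2s}}\,dy .$$
For $|c|\le c_*$, the integral is at least a positive constant times $\langle x\rangle^{-1-2s}$. By \eqref{udecay} it exceeds $\nu u'(c-|x|)$ if $\nu$ is small. Hence, with $u$ and $u'$ evaluated at $c-|x|$,
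$$g_t-\I g+W'(g)\ge B_0\bar q\,u'-\kappa\bar q+W'(u+\bar q)-W'(u)\ge0 .$$
The last inequality follows from the choice of $B_0$ if the argument is in $[-R_0,R_0]$, and from \eqref{FMc} otherwise. At $x=0$ the function $g$ has a concave corner, so no test function touches it from below.

Thus $g$ is a supersolution up to the first time $\tau$ at which $c=-c_*$. Since $\tau\ge c_*/\nu$, for small $\nu$ we also have $\bar q(\tau)\le b/4$. So $g(\tau,\cdot)\le b/2$.

Now fix $x_0$ and let $k:=[Z]_{R_1}(x_0)$. Then $Z\le k+NG$, where $G(x):=1-\chi((x-x_0)/R_1)$. Since $|\I G|\le CR_1^{-2s}$, the function
$$k+g+e^{\Lambda t}\big(NG+t\,(CNR_1^{-2s}+M\ep^{2s})\big)$$
is a supersolution of the equation with stress $S$. At $x=x_0$ and for $t\le\tau$, its last term is at most $\min\{b/2,b'-b_2\}$, if $R_1$ is large and $\ep$ is small. Comparison gives (ii). For (i), replace $g$ by the constant $b_2$, which is a supersolution because $W'(b_2)>0$.
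\end{proof}

We now prove the theorem. Fix $L\ge L_0$ with $\gamma2^{-1-2s}L^\omega\ge B$, and then $\tau$ and $R_1$. Put
$$r:=L\ep^{\omega-1},\qquad\lambda:=\gamma M\ep^{1+2s},\qquad T_\ep:=T\ep^{-1-2s},\qquad c_0:=\tfrac14e^{-\gamma MT}\theta_0 .$$
Let $Y(t)$ be the rescaled $V^{h+C\ep^\omega}$, with $C$ to be chosen. We construct configurations $Z(t)$ for $t\le T_\ep$, and we shall check that they satisfy
\begin{equation}\label{boot}
\Delta(Z)\ge c_0/\ep,\qquad D(Z,Y)\ge r+L+R_1 .
\end{equation}
Note that $c_0/\ep>r\ge L$ for small $\ep$.

The construction proceeds in stages. Each stage starts at a time $t_0$ from a configuration $Z_0$ with $w(t_0,\cdot)\le Z_0+b$. In the first stage, $t_0=0$ and $Z_0$ is the rescaled $V^h(0,\cdot)$, so that
$$\Delta(Z_0)\ge\frac{\theta_0}{2\ep},\qquad D(Z_0,Y(0))=C\ep^{\omega-1}.$$
A stage consists of four steps, and we stop as soon as $T_\ep$ is reached.

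\smallskip\noindent\emph{Step 1.} Let $Z(t_0)$ be obtained from $[Z_0]_L$ by filling all the valleys of width at most $r$. A valley created in this way has width at least $\Delta>r$. So all valleys are now wider than $r$, and all bumps have width at least $2L$. Since $Z(t_0)\le[Z_0]_{L+r}$, the distance $D$ decreases by at most $L+r$. The distance $\Delta$ does not decrease.

\smallskip\noindent\emph{Step 2.} Let $Z$ evolve by \eqref{pert} until the first time $t_1$ at which a bump has width $L$ or a valley has width $r$. By Proposition~\ref{barrier} and \eqref{boot},
$$w\le[Z]_L+b_2\le Y+b'\qquad\text{in }[t_0,t_1].$$
We apply Lemma~\ref{comp} to the pairs $(Z,Y)$ and $(Z-1,Z)$, with $e_i=B(\theta_i^{-p}+q)$. If $\theta_i\ge c_0/\ep$, then $B\theta_i^{-p}\le Bc_0^{-p}\ep^p$. If $\theta_i<c_0/\ep$, the nearest neighbor of $z_i$ is at distance $\theta_i$ and has the opposite orientation. Since $\theta_i\ge L$ and $r\ge L\theta_i^{1-\omega}$, estimate \eqref{gain} then gives
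$$\gamma G_i\ge\gamma2^{-1-2s}L^\omega\theta_i^{-p}\ge B\theta_i^{-p}.$$
In both cases we obtain
$$\dot D\ge-\lambda D-Bc_0^{-p}\ep^p-Bq,\qquad\dot\Delta\ge-\lambda\Delta-Bc_0^{-p}\ep^p-Bq .$$

\noindent\emph{Step 3.} Keep $Z=Z(t_1)$ fixed during $[t_1,t_1+\tau]$. By Lemma~\ref{relax}(i) and \eqref{boot}, we have $w\le[Z]_{L+R_1}+b'\le Y+b'$ in this interval. The forces on $Z$ are bounded by a constant $C_2$, because its gaps are at least $1$. Lemma~\ref{comp}, with $e_i=-\gamma f_i$, gives $\dot D\ge-\lambda D-\gamma C_2$.

\smallskip\noindent\emph{Step 4.} Let $Z'$ be obtained from $Z(t_1)$ by removing the two ends of a bump or valley that stopped Step 2. In either case,
$$Z'\le[Z(t_1)]_r\qquad\text{and}\qquad[Z(t_1)]_L\le[Z']_L+\mathbf 1_J$$
for an interval $J$ of length $3L$. By Lemma~\ref{relax}(ii), the next stage can start at time $t_1+\tau$ from $[Z']_{L+R_1}$. The distance $D$ decreases by at most $r+L+R_1$, and $\Delta$ does not decrease.

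\smallskip
Each completed stage removes at least two particles, so there are at most $N$ stages. Moreover $\lambda T_\ep=\gamma MT$, $\ep^pT_\ep=T\ep^{\omega-1}$, and $\int q\,dt\le1/\kappa$ in each stage. Adding up the losses, we see that $e^{\lambda t}D$ and $e^{\lambda t}\Delta$ decrease by at most $C_*\ep^{\omega-1}$ while \eqref{boot} holds, where $C_*$ does not depend on $C$ or $\ep$.

Choose $C:=C_*+2e^{\gamma MT}(2L+R_1)$, and then take $\ep$ small. Both inequalities in \eqref{boot} then hold strictly, also across Steps 1 and 4, and so they never fail. Therefore $w\le Y+b'$ in $[0,T_\ep]\times\R$. \qed

\subsection{Proof of Theorems~\ref{conv} and~\ref{rate}}
Away from the trajectories, the constant $b'$ can be replaced by a small quantity.

\begin{lem}\label{decay}
Let $V$ be one of the functions $V^h$, and suppose that $v_\ep\le V+b'$ in $[0,T]\times\R$, with $0<b'<a_+$. Let $k\in\Z$, and suppose that $V\le k$ at all points of $[0,T]\times\R$ within distance $d$ of $(t,x)$. Then
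$$v_\ep(t,x)\le k+C\Big(\Big(\frac\ep{\ep+d}\Big)^{2s}+\ep^{2s}+e^{-\kappa t/\ep^{1+2s}}\Big).$$
The symmetric bound from below also holds.
\end{lem}

\begin{proof}
Since $|V|\le N$, we may assume that $d\ge2\ep$ and $k\ge-N$. Let $(\bar t,\bar x)$ be the rescaled point, $\rho:=d/(2\ep)$, and $t_0:=\bar t-\min\{d/2,t\}\ep^{-1-2s}$. On $[t_0,\bar t]\times\R$ consider
$$\varphi(t',x'):=e^{-\kappa(t'-t_0)}+(2N+1)\Big(1-\chi\Big(\frac{x'-\bar x}\rho\Big)\Big)+C(\rho^{-2s}+\ep^{2s}).$$
For large $C$ we have $\varphi_t-\I\varphi+\kappa\varphi>M\ep^{2s}$.

Suppose that $w-k-\varphi$ is positive somewhere. Then it attains its maximum at a point with $t'>t_0$ and $|x'-\bar x|<\rho$. There $0<\varphi<w-k\le b'$, so $W'(w)\ge\kappa\varphi$ by \eqref{FMc}. The equation for $w$ gives $\varphi_t-\I\varphi+\kappa\varphi\le M\ep^{2s}$, a contradiction. Hence $w\le k+\varphi$, and we evaluate this at $(\bar t,\bar x)$.
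\end{proof}

\begin{proof}[Proof of Theorem~\ref{conv}]
Let $k:=(v_0)^*(t,x)$, so that $v_0\le k$ near $(t,x)$. By Lemma~\ref{stab}(b), for small $h$ we have $V^{2h}\le k$ in a smaller neighborhood. By Theorem~\ref{main}, $v_\ep\le V^{2h}+b'$ for small $\ep$. If $t>0$, Lemma~\ref{decay} shows that the upper limit is at most $k$. If $b_+$ can be taken arbitrarily small, so can $b'$, and we get the same bound at $t=0$. The lower limit is treated in the same way.

In particular, $v_\ep\to v_0$ off the trajectories for positive times. Every neighborhood of $(t,x)$ contains such points with $v_0=(v_0)^*(t,x)$, and such points with $v_0=(v_0)_*(t,x)$. This gives the equalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rate}]
\emph{Upper bounds.} We apply Theorem~\ref{main}, and then Lemma~\ref{decay} with $V=V^{\pm h}$, where now $h=C\ep^\omega$, and with $d$ the distance from the trajectories of $V$. These trajectories have uniformly bounded length. So the part of $(0,T)\times(-R,R)$ where $d\le\delta$ has area at most $C\delta$, and the integral of $(\ep/(\ep+d))^{2s}$ is at most $C\varrho_\ep$. Since $V^{-h}\le v_0\le V^h$, we obtain
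$$\Err\le\|V^h-V^{-h}\|_{L^1((0,T)\times\R)}+C\varrho_\ep .$$
Lemmas~\ref{stab} and~\ref{binary} now give the upper bounds in (i) and (ii).

For (iii), regard $x^0$ and $\zeta$ as vectors in $\R^N$, and let
$$\Psi(x^0):=\int_0^T\!\!\int_\R\big(v_0-(N-2K)H(x)\big)\,dx\,dt .$$
The function $\Psi$ is continuous by Lemma~\ref{stab}, and $h\mapsto\Psi(x^0-h\zeta)$ is nondecreasing. By Lebesgue's theorem on monotone functions and Fubini's theorem, this map is differentiable at $h=0$ for almost every $x^0$. For such $x^0$,
$$\|V^h-V^{-h}\|_{L^1}=\Psi(x^0-h\zeta)-\Psi(x^0+h\zeta)=O(h).$$

\emph{Lower bound.} Let $\phi\ge0$ be smooth, with integral one, and supported in a short interval of small positive times. For a small $a>0$, let
$$\Phi(x):=\chi(x/a)(1-\chi(x/\ep))\mathbf 1_{\{x>0\}},\qquad \varphi(t,x):=\phi(t)\Phi(x-x_1(t)).$$
Testing \eqref{eq} with $\varphi$ gives
$$\iint\varphi\,\I v_0=\ep^{-2s}\iint W'(v_\ep)\varphi-\iint(v_\ep-v_0)\I\varphi-\iint(\sigma\varphi+\ep v_\ep\varphi_t).$$
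On the support of $\varphi$ we have $\I v_0=-\zeta_1\Gamma(x-x_1)+O(1)$. Also $|W'(v_\ep)|\le\Lambda|v_\ep-v_0|$ and $|\I\varphi|\le C\ep^{-2s}$. The integral of $|\I\varphi|$ over $\{|x|>R\}$ is at most $Ca$, and $\iint|\varphi_t|\le C$. Therefore
$$C\ep^{-2s}\Err\ge\frac1{2s}\int_{\ep/4}^{a/8}x^{-2s}\,dx-Ca-C\ep,$$
with $C$ independent of $a$. Fixing $a$ small, we get $\Err\ge c\varrho_\ep$ in each of the three ranges of $s$.
\end{proof}

\subsection{Proof of Theorem~\ref{counter}}
We take $\zeta_i=(-1)^{i+1}$. We build a solution with $k$ successive triple collisions, show that each of them amplifies perturbations, and then show that a suitable stress perturbs $v_\ep$ without affecting $v_0$.

\smallskip\noindent\emph{Step 1: the reference solution.} Fix a small $\delta\in(0,\frac14)$. We define a motion $X$ and a stress $\sigma_0$ first on the windows $[j-\delta,j+\delta]$, for $j=1,\dots,k$.

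In the $j$th window, the three leftmost particles perform the symmetric stress-free collapse, at the origin and at time $j$. The other $2(k-j)$ particles, which we call \emph{far}, start from $4,5,\dots$ and follow \eqref{ode} without stress. If $\delta$ is small, the first group stays in $(-\frac12,\frac12)$, and the far particles stay in $(3,\infty)$ and do not collide. We put
$$\sigma_0(t,x):=\chi(x/8)\sum_{l\text{ far}}\zeta_l\Gamma(x-x_l(t)).$$
This cancels the force of the far particles in $[-1,1]$ and vanishes for $|x|\ge2$. So $X$ solves \eqref{ode} with stress $\sigma_0$ in the windows.

We join these pieces by smooth disjoint paths. For $t\le\frac12$ we let $x_1=0$ and keep the other particles in $(1,\infty)$. After the last window the survivor stays at $0$. We extend $\sigma_0$ to a bounded function, Lipschitz in $t$ and smooth in $x$ with bounded derivatives, so that $X$ is a solution for all times. This is achieved by adding to any such extension terms $c_i(t)\chi((x-x_i(t))/a)$, with $a$ small and $c_i$ Lipschitz and zero in the windows.

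\smallskip\noindent\emph{Step 2: amplification.} Consider a time interval without collisions, and a nearby solution with positions $x_i-\zeta_ih_i$. The displacements satisfy a linear system
\begin{equation}\label{coop}
\dot h_i=\sum_la_{il}(t)h_l .
\end{equation}
Its coefficients are bounded. For $l\ne i$ we have $a_{il}\ge c>0$, since $\partial f_i/\partial h_l$ is the distance between the two particles to the power $-1-2s$. Over times of order one, all the entries of the fundamental matrix are therefore bounded below by a positive constant.

Let $Y$ be the solution with stress $\sigma_0$ that equals $[X(j-\delta)]_h$ at time $j-\delta$, with $h$ small. Then $Y\ge X$ by \eqref{order}, and $Y$ is close to $X$ by Lemma~\ref{stab}. The far particles of $Y$ are displaced outward, so their force plus $\sigma_0$ is nonnegative in $[-1,1]$. By Lemma~\ref{comp}, the first group of $Y$ stays above the stress-free solution of Lemma~\ref{triple} with parameter $h/2$. Thus its survivor lies to the left of $-ch^\mu$ for $j+\frac\delta2\le t\le j+\delta$. If $j<k$, then \eqref{coop} gives $D(X,Y)\ge ch^\mu$ at time $j+1-\delta$.

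We iterate this, using \eqref{order}. If $Y$ solves \eqref{ode} with stress $\sigma_0$ for $t\ge1-\delta$, and $D(X,Y)\ge h$ at time $1-\delta$, then
\begin{equation}\label{ampl}
Y\ge1\quad\text{in }\big[k+\tfrac\delta2,k+\delta\big]\times(-ch^{\mu^k},0),
\end{equation}
while $X=0$ in this set.

\smallskip\noindent\emph{Step 3: the perturbation.} Let $l:=\frac18$ if $s\le\frac12$, and $l:=\ep$ if $s>\frac12$. In both cases $\ep^{2s}l^{1-2s}$ is comparable to $\ep^\omega$, and $\ep^\omega\le l$ for small $\ep$. Choose $\sigma_1\ge0$, independent of $\ep$ and supported in $[-\frac12,\frac12]$, such that
$$\sigma_1(0)=0,\qquad\sigma_1(x)\ge l/2\quad\text{for }l/2\le|x|\le\tfrac14 .$$
For $s\le\frac12$ we take $\sigma_1$ smooth and zero near $0$. For $s>\frac12$ we take it Lipschitz and equal to $|x|$ in $[-\frac14,\frac14]$. Let $\phi(t)$ be smooth and nonincreasing, with $\phi(0)=1$ and $\phi=0$ for $t\ge\frac12$. For a large constant $A$, our stress is
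$$\sigma:=\sigma_0+A\phi(t)\sigma_1(x).$$
The added term vanishes on the trajectories of $X$, so $v_0=X$.

Let $\pi\not\equiv0$ be smooth and supported in $[1,2]$, with $0\le\pi\le1$. Put
$$P:=c_1A\ep^{2s}\phi(t)\,l\,\pi(x/l),\qquad\tilde\sigma:=c_2A\ep^\omega\phi(t)\chi(x).$$
We claim that, if $c_1$ and then $c_2$ are small, independently of $A$ and $\ep$, then
\begin{equation}\label{push}
-\I P+\Lambda\ep^{-2s}P+\tilde\sigma\le A\phi\sigma_1,\qquad P(0,\cdot)\le A\ep^{2s}\sigma_1/\beta .
\end{equation}
The second inequality is clear. For the first one, we distinguish three regions. If $|x|\le l/2$, then $P=0$ and $\I P\ge c\,c_1A\phi\ep^\omega$. If $l/2\le|x|\le\frac14$, the left-hand side is at most $C(c_1+c_2)A\phi l$. If $|x|\ge\frac14$, then $P=\tilde\sigma=0$ and $\I P\ge0$.

Let $\tilde v_\ep$ solve \eqref{eq} with stress $\sigma_0+\tilde\sigma$, and with the datum \eqref{prepared} built from $\sigma_0$. By \eqref{push} and $P_t\le0$, the function $\tilde v_\ep+P$ is a subsolution of the problem solved by $v_\ep$. Hence $v_\ep\ge\tilde v_\ep$.

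For $\ep$ small in terms of $A$, the norms of $\sigma_0+\tilde\sigma$ are bounded independently of $A$. Theorem~\ref{main} gives $\tilde v_\ep\ge Y+b'$, with a fixed $b'\in(a_-,0)$. Here $Y$ solves \eqref{ode} with stress $\sigma_0+\tilde\sigma$ and has initial displacements $h_i=-C_3\ep^\omega$, where $C_3$ does not depend on $A$.

On $[0,1-\delta]$ these displacements solve \eqref{coop}, with the additional source $\gamma c_2A\ep^\omega\phi(t)$ in the first equation. Thus, for large $A$ and all $i$,
$$h_i(1-\delta)\ge(cA-C)\ep^\omega\ge\ep^\omega .$$
So \eqref{ampl} holds with $h=\ep^\omega$. On that set, $v_\ep-v_0\ge1+b'>0$. \qed

\begin{rem}\label{sharp}{\rm
Let $s<1/2$, and apply Step 3 with $N=1$, $x_1^0=0$ and $\sigma_0=0$. For small $h$ the functions $V^h$ are stationary, and \eqref{prepared} satisfies the hypothesis of Theorem~\ref{main} with $h=O(\ep)$. Nevertheless, at time $1-\delta$ we have $v_\ep\ge1+b'$ in $(-\ep^{2s},0)$, where $b'<0$ can be chosen as close to $0$ as we wish by enlarging $A$. So $C\ep^{2s}$ cannot be replaced by $o(\ep^{2s})$ in Theorem~\ref{main}.}
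\end{rem}

\subsection{Proof of Proposition~\ref{barrier}}\label{barrierproof}
If $Z$ has no particles, the constant $Z+b$ is a supersolution for small $\ep$. So we assume that $Z$ has at least one. In this proof, the constants $C$ and those implicit in $O(\cdot)$ do not depend on $B$, $L$ or $\ep$. We choose $B$ first. Then we choose $L$ large, in particular with $L^\omega\ge B$, and we take $\ep\le1/L$. Thus $L\le\theta_j\le1/\ep$.

Let $\tilde S$ be the mollification of $S$ in $x$ at scale one. By \eqref{sigma},
\begin{equation}\label{S}
|\tilde S-S|+|\tilde S_x|+|\tilde S_t|\le C\ep^{1+2s},\qquad|\I\tilde S|\le C\ep^p .
\end{equation}
For $s\ne\frac12$, the last bound follows from
$$|\I\tilde S|\le C\ep^{2s}\int_\R\min\{\ep y^2,\ep|y|,1\}\,|y|^{-1-2s}dy.$$
For $s=\frac12$, it follows from the boundedness of $\I\sigma$.

Set $\xi_j:=\zeta_j(x-z_j(t))$, so that $\partial_t\xi_j=n_j$. Put
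$$\tilde u_j:=u(\xi_j)-H(\xi_j),\qquad\chi_j:=\chi(\xi_j/\theta_j),\qquad\psi_j:=\psi(\xi_j).$$
The barrier is $g:=g_0+A_1m+q$, where $A_1$ is a constant and
$$g_0:=Z+\sum_j\tilde u_j+\frac{\tilde S}\beta+\sum_jf_j\chi_j\psi_j,\qquad
m:=\ep^p+\sum_j(\theta_j^2+\xi_j^2)^{-p/2}.$$
Note that $Z+\sum_j\tilde u_j$ differs from $\sum_ju(\xi_j)$ by a constant integer. From the definitions and \eqref{pert},
\begin{equation}\label{fv}
|f_j|\le C\theta_j^{-2s},\qquad|n_j|\le C\theta_j^{-2s}+Bq,\qquad|\dot f_j|\le C(1+Bq)\theta_j^{-1-2s}.
\end{equation}
Also $|\dot\theta_j|\le C(1+Bq)$.

Fix $(t,x)$. Let $z_i$ be a particle nearest to $x$, and put $\ell:=\theta_i+|\xi_i|$. Then $\ell^{-p}\le m$. For $j\ne i$ we have $|z_i-z_j|\le2|\xi_j|$, and hence
\begin{equation}\label{geom}
|\xi_j|\ge\max\{\theta_i/2,\ \theta_j/2,\ \ell/3\}.
\end{equation}
In particular, $\chi_j=0$ near $(t,x)$ for $j\ne i$.

\begin{lem}\label{resid}
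We have $\Res[g_0]\ge B(\theta_i^{-p}+q)u'(\xi_i)-C_1m-C_1BL^{-2s}q$.
\end{lem}

\begin{proof}
We estimate the terms of $\Res[g_0]$ in turn.

\smallskip\noindent\emph{The time derivative.} By \eqref{udecay} and \eqref{geom}, $\sum_{j\ne i}\gamma f_ju'(\xi_j)=O(\ell^{-1-2s})=O(m)$. On the support of $\chi_i$ we have $\ell\le2\theta_i$, and \eqref{fv} gives
$$|\partial_t(f_i\chi_i\psi_i)|\le C(1+Bq)\theta_i^{-1-2s}+C\theta_i^{-2s}(\theta_i^{-2s}+Bq)\le Cm+CBL^{-2s}q .$$
We drop the nonnegative terms $B(\theta_j^{-p}+q)u'(\xi_j)$ with $j\ne i$, and use \eqref{S}. This yields
\begin{equation}\label{t1}
(g_0)_t\ge\big(\gamma f_i+B(\theta_i^{-p}+q)\big)u'(\xi_i)-Cm-CBL^{-2s}q .
\end{equation}

\noindent\emph{The potential.} Let $T_i:=\tilde S/\beta+\sum_{j\ne i}\tilde u_j$. Both $T_i$ and $f_i\chi_i\psi_i$ are $O(\ell^{-2s}+\ep^{2s})$. Since $4s\ge p$, periodicity and Taylor's formula give
\begin{equation}\label{t2}
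W'(g_0)=W'(u(\xi_i))+W''(u(\xi_i))(T_i+f_i\chi_i\psi_i)+O(m).
\end{equation}

\noindent\emph{The nonlocal term.} We claim that $\mathcal C_j:=\I[\chi_j\psi_j]-\chi_j(\I\psi)(\xi_j)$ satisfies
\begin{equation}\label{comm}
|f_j\,\mathcal C_j|\le C(\theta_j+|\xi_j|)^{-p}\qquad\text{for every }j .
\end{equation}
Omitting the index, we have
$$\mathcal C=PV\int_\R\psi(\xi+y)\,\frac{\chi((\xi+y)/\theta)-\chi(\xi/\theta)}{|y|^{1+2s}}\,dy .$$
If $|\xi|\ge\theta/2$, then $|f\mathcal C|\le C\theta^{1-2s}|\xi|^{-1-2s}\le C|\xi|^{-p}$. If $|\xi|\le\theta/16$, only $|y|\ge\theta/16$ contributes, and $|\mathcal C|\le C\theta^{-2s}$.

In the remaining range, the set $|y|\ge\theta/32$ again contributes $O(\theta^{-2s})$. So does the set $|y|\le\theta/32$, if we replace $\psi(\xi+y)$ by $\psi(\xi)$ there. By Lemma~\ref{corr}, this replacement costs at most
$$\frac C\theta\int_0^\theta\min\{y,\theta^{-2s}\}\,y^{-2s}dy\le C(\theta^{-1}+\theta^{-2s}).$$
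Thus $|\mathcal C|\le C\theta^{-\omega}$ whenever $|\xi|\le\theta/2$, and \eqref{comm} follows.

For $j\ne i$ we have $\I[u(\xi_j)]=W'(\tilde u_j)=\beta\tilde u_j+O(m)$. Together with \eqref{S} and \eqref{comm}, this gives
\begin{equation}\label{t3}
\I g_0+S=W'(u(\xi_i))+\beta T_i+f_i\chi_i(\I\psi)(\xi_i)+O(m).
\end{equation}

\noindent\emph{Conclusion.} We combine \eqref{t1}, \eqref{t2} and \eqref{t3}, and use equation \eqref{psi}. It remains to show that
$$\gamma f_i(1-\chi_i)u'(\xi_i)+\big(W''(u(\xi_i))-\beta\big)\Big(T_i-\frac{\chi_if_i}\beta\Big)=O(m).$$
Recall that $W''(u(\xi_i))-\beta=O(\langle\xi_i\rangle^{-2s})$. If $|\xi_i|\ge\theta_i/8$, then $|\xi_i|\ge\ell/9$, and the two terms are $O(\ell^{-1-2s})$ and $O(\ell^{-4s}+\ep^{4s})$.

If $|\xi_i|\le\theta_i/8$, then $\chi_i=1$ and the first term vanishes. By Lemma~\ref{tail}, for $j\ne i$,
$$\tilde u_j=-\frac{\zeta_j}\beta\Gamma(z_i-z_j)+O\big(|\xi_i|\theta_i^{-1-2s}+\theta_i^{-p}\big).$$
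By \eqref{S} and the definition of $f_i$, it follows that $T_i-f_i/\beta=O(\langle\xi_i\rangle\theta_i^{-1-2s}+\theta_i^{-p})$. Since $\langle\xi_i\rangle^{1-2s}\le C\theta_i^{1-\omega}$, the second term is $O(\theta_i^{-p})=O(m)$.
\end{proof}

We can now finish the proof of the proposition. By Lemma~\ref{weight}, scaling and \eqref{fv},
$$|\I m|\le CL^{-2s}m,\qquad|m_t|\le CBL^{-1}m .$$
Take $A_1:=C_1/\kappa$, and write $y:=A_1m+q$. For large $L$ we have $0<y\le b'$, and Lemma~\ref{resid} yields
$$\Res[g]\ge B(\theta_i^{-p}+q)u'(\xi_i)-2\kappa y+W'(g_0+y)-W'(g_0).$$
If $|\xi_i|\ge R_0$, then $\operatorname{dist}(g_0,\Z)\le\eta_0+CL^{-2s}\le2\eta_0$, and $\Res[g]\ge0$ by \eqref{FMc}. If $|\xi_i|\le R_0$, we use that $m\le C\theta_i^{-p}$, by \eqref{geom}. This gives
$$\Res[g]\ge\big(Bc_u-(\Lambda+2\kappa)(CA_1+1)\big)(\theta_i^{-p}+q),$$
which is nonnegative once $B$ is chosen large. This choice does not involve $L$. So $g$ is a supersolution.

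Finally, $g=Z+\tilde u_i+q+O(L^{-2s})$. The value $Z+\tilde u_i$ lies between the two values of $Z$ adjacent to $z_i$, and $\tilde u_i=O(L^{-2s})$ if $|\xi_i|\ge L$. Therefore
$$\inf_{|x'-x|<L}Z(t,x')+q-CL^{-2s}\le g(t,x)\le[Z(t)]_L(x)+q+CL^{-2s}.$$
At $t=t_0$ the infimum is at least $Z_0(x)$, and $q=b_1$. For large $L$ we thus have $g(t_0,\cdot)\ge Z_0+b\ge w(t_0,\cdot)$ and $g\le[Z]_L+b_2$. The comparison principle concludes the proof. \qed

\end{document}
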